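\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gh}{\hat{\mathfrak{g}}[\sigma]}
\newcommand{\gt}{\tilde{\mathfrak{g}}[\sigma]}
\newcommand{\VV}{\mathsf{V}^{k}}
\newcommand{\LL}{\mathsf{L}_{k}}
\newcommand{\NN}{\mathsf{N}^{k}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\vac}{\mathbf{1}}

\begin{document}

\title[Tensor products with loop modules]{Tensor products of highest weight modules\\
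and loop modules for affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an affine Kac--Moody algebra of any type, we decide when the tensor product of a
standard module and an irreducible integrable loop module is irreducible, and we find
all its submodules. The irreducibility criterion holds, at every noncritical level, for
all twisted and untwisted irreducible highest weight modules of the simple affine vertex
operator algebra. It involves the highest weight only through its level.
\end{abstract}

\maketitle

\section*{Introduction}

The irreducible integrable modules with finite-dimensional weight spaces for an affine
Lie algebra are the standard modules, their duals, and the loop modules
(\cite{C,CP1,CP3}). Chari and Pressley \cite{CP2} discovered that the tensor product
of a standard module $L(\Lambda)$ and a loop module $E$ can again be irreducible,
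although its weight spaces are infinite-dimensional. They proved this for untwisted
algebras when $E$ is large compared with $\Lambda$, which left the problem of saying
exactly when $L(\Lambda)\otimes E$ is irreducible.

Adamovi\'c brought vertex operator algebras (VOAs) into this problem and extended it
to nonintegrable highest weight modules. For untwisted algebras and one evaluation
point, he obtained a sufficient condition in terms of the Zhu algebra (\cite{A1}) and
a criterion in terms of bimodules and intertwining operators (\cite{A2}). Guo and Zhao
\cite{GZ} gave a necessary and sufficient condition for untwisted standard modules and
several points. These criteria reduce the question to the vanishing of a space that
depends on both $\Lambda$ and $E$.

In this paper we determine when this vanishing occurs, for an affine algebra $\gt$ of
arbitrary type and any number of points. Let $E$ be built from irreducible $\g$-modules
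with dominant integral highest weights $\mu_{1},\ldots,\mu_{r}$. If $L(\Lambda)$ is
standard of level $k$, then $L(\Lambda)\otimes E$ is irreducible if and only if
\[
\mu_{i}(\theta^{\vee})>k\quad\text{for some } i,
\]
where $\theta$ is the highest root of $\g$ (Corollary \ref{explicit}). In the remaining
cases we describe all submodules (Theorem \ref{lattice}). More generally, let $k$ be
any noncritical level and let $L(\Lambda)$ be a $\sigma$-twisted module for the simple
affine VOA $\LL$. Then $L(\Lambda)\otimes E$ is reducible exactly when every $\mu_{i}$
is the highest weight of an untwisted $\LL$-module (Theorem \ref{main}). Thus the answer
does not depend on $\sigma$, on the evaluation points, or on the choice of $L(\Lambda)$.

For untwisted standard modules the numerical condition can also be extracted from the
criteria above and the theory of conformal blocks in \cite{TUY}. To our knowledge the
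twisted case and the criterion at a general level are new. For a highest weight module
which is not an $\LL$-module we prove only a sufficient condition for irreducibility
(Theorem \ref{suff}).

The proof has three ingredients. The reduction to coinvariants is a twisted form of the
shifting technique of \cite{GZ}. Next, annihilating fields of $L(\Lambda)$ are moved to
the evaluation points by propagation of vacua (\cite{TUY}; see \cite{FS,HK} for the
twisted setting). Finally, to construct nonzero coinvariants we create a pair of dual
modules from the vacuum at each point and send one member of each pair to infinity.
This imitates a familiar argument with dual objects in tensor categories. Here it needs
only formal power series and Nakayama's lemma, so it applies at levels where no
rigidity or factorization theorem is available.

\section{Preliminaries and notation}

\subsection{Affine Lie algebras and loop modules}

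Let $\g$ be a finite-dimensional simple Lie algebra over $\C$, with invariant form
normalized by $\langle\theta,\theta\rangle=2$. Let $\sigma$ be an automorphism of $\g$
of finite order $T$, and let $\g_{(j)}$ be its eigenspace for $e^{2\pi\sqrt{-1}j/T}$.
Put
\[
\gh=\bigoplus_{n\in\frac1T\Z}\g_{(nT)}\otimes t^{n}\oplus\C c,\qquad
\gt=\gh\oplus\C d.
\]
Here $c$ is central and, with $x(n)=x\otimes t^{n}$,
\[
[x(m),x'(n)]=[x,x'](m+n)+m\delta_{m+n,0}\langle x,x'\rangle c,\qquad
[d,x(n)]=nx(n).
\]
Every affine Kac--Moody algebra has this form, with canonical central element $c$
(\cite[Ch.~8]{K}). In its triangular decomposition
$\gt=\n_{-}\oplus\mathfrak{h}\oplus\n_{+}$ we have
\[
\n_{\pm}=\n_{\pm}^{0}\oplus\bigoplus_{\pm n>0}\g_{(nT)}\otimes t^{n},
\]
where $\n_{\pm}^{0}$ are opposite maximal nilpotent subalgebras of
$[\g_{(0)},\g_{(0)}]$, spanned by root vectors. The Chevalley generators are written
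$e_{j},f_{j},h_{j}$. By \emph{degree} we mean $d$-eigenvalue, and $X_{\ge l}$ denotes
the sum of the components of degree at least $l$ of a graded space $X$.

Throughout, $M=L(\Lambda)$ is an irreducible highest weight $\gt$-module with highest
weight vector $v_{\Lambda}$ and level $k=\Lambda(c)\ne-h^{\vee}$, where $h^{\vee}$ is
the dual Coxeter number of $\g$. Adding a scalar to $d$ does not change the submodules
of a module, so we take $\Lambda(d)=0$.

Fix a $\sigma$-stable triangular decomposition $\g=\fu_{-}\oplus\ft\oplus\fu_{+}$.
The half sum $\rho^{\vee}$ of the positive coroots is then fixed by $\sigma$. Let
$r\ge1$, let $\mu_{1},\ldots,\mu_{r}$ be nonzero dominant integral weights of $\g$, and
let $W_{i}=W(\mu_{i})$ be the corresponding irreducible modules. Choose
$\alpha_{1},\ldots,\alpha_{r}\in\C^{\times}$ such that the numbers
$a_{i}=\alpha_{i}^{T}$ are distinct. Then $W=W_{1}\otimes\cdots\otimes W_{r}$ is a
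$\gh$-module of level $0$, on which $x(n)$ acts as $\sum_{i}\alpha_{i}^{nT}x^{(i)}$.
The space $\mathcal{L}=W\otimes\C[s^{\pm1/T}]$ is a $\gt$-module with
\[
x(n)(ws^{l})=(x(n)w)s^{l+n},\qquad d(ws^{l})=l\,ws^{l}.
\]
Let $w_{0}\in W$ be the product of highest weight vectors. The \emph{loop module}
\[
E=U(\gh)w_{0}\subset\mathcal{L}
\]
is irreducible (\cite{CP1,CP3}).

We need a few facts about $E$. Let $\chi_{n}$ be the restriction of
$\sum_{i}\alpha_{i}^{nT}\mu_{i}$ to $\ft\cap\g_{(nT)}$, so that
$x(n)w_{0}=\chi_{n}(x)w_{0}s^{n}$ for $x\in\ft\cap\g_{(nT)}$. Since
$\mu_{i}(\rho^{\vee})>0$ and the $a_{i}$ are distinct, $\chi_{n}(\rho^{\vee})\ne0$ for
arbitrarily large positive and negative integers $n$. Hence the $n$ with
$\chi_{n}\ne0$ generate a group $\gamma\Z$ with $\gamma>0$. For an integer $p>0$ let
$\fa_{p}$ be the span of the $x(n)$ with $n\ge p$, and let $\fa_{p}^{+}$ be the span of
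those with $x\in\fu_{+}$. The algebra $\fa_{p}^{+}$ raises the eigenvalue of
$\rho^{\vee}$, so it acts nilpotently on $\mathcal{L}$.

\begin{lemma}\label{loop}
Multiplication by $s^{\pm\gamma}$ preserves $E$, and the following hold for every
$p>0$.
\begin{itemize}
\item[(i)] The vectors of $E$ killed by $\fa_{p}^{+}$ form the space
$w_{0}\C[s^{\pm\gamma}]$.
\item[(ii)] $U(\fa_{p})w_{0}$ contains $E_{\ge l}$ for some $l$.
\item[(iii)] $\mathcal{L}=\bigoplus_{j}s^{j}E$, where $j\in\frac1T\Z$ and
$0\le j<\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
For a positive integer $e$ write $\prod_{i}(X-a_{i}^{e})=\sum_{j}b_{j}X^{j}$. Then
$b_{0}\ne0$, and on $\mathcal{L}$ we have
\begin{equation}\label{rec}
\sum_{j=0}^{r}b_{j}s^{-je}x(n+je)=0.
\end{equation}
Let $\Gamma$ be the group generated by the $n\ge p$ with $\chi_{n}\ne0$, and choose a
positive integer $e\in\Gamma$. If $n\notin\Gamma$, then $\chi_{n+je}=0$ for all large
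$j$, and \eqref{rec} gives $\chi_{n}=0$. Thus $\Gamma=\gamma\Z$. The semigroup with the
same generators therefore contains all large elements of $\gamma\Z$, so
\begin{equation}\label{large}
w_{0}s^{l}\in U(\fa_{p})w_{0}\quad\text{for all large } l\in\gamma\Z.
\end{equation}
The same argument applies to negative modes. It follows that the $\ft$-valued loops
generate $w_{0}\C[s^{\pm\gamma}]$ from $w_{0}$, and hence $s^{\pm\gamma}E=E$. By the
PBW theorem, $w_{0}\C[s^{\pm\gamma}]$ is the highest eigenspace of $\rho^{\vee}$ in $E$.

By interpolation, evaluation at the $r$ points maps $\fa_{p}$ onto $\g^{\oplus r}$ and
$\fa_{p}^{+}$ onto $\fu_{+}^{\oplus r}$. So $ws^{l}$ is killed by $\fa_{p}^{+}$ exactly
when $w\in\C w_{0}$. This proves (i).

The space $\C[s^{\pm\gamma}]U(\fa_{p})w_{0}$ is stable under every $x(n)$, by
\eqref{rec} and descending induction on $n$. Hence it equals $E$. Being a submodule of
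$\mathcal{L}$, it is generated over $\C[s^{\pm\gamma}]$ by finitely many homogeneous
vectors of $U(\fa_{p})w_{0}$. Now (ii) follows from \eqref{large}.

The sum in (iii) is a nonzero graded submodule stable under $s^{\pm1/T}$, so it equals
$\mathcal{L}$ because $W$ is irreducible. If the map from the external direct sum had a
nonzero kernel, that kernel would contain a nonzero vector killed by $\fa_{p}^{+}$.
This is excluded by (i).
\end{proof}

\subsection{VOAs and annihilating fields}

Write $\hat{\g}$ for $\hat{\g}[\mathrm{id}]$. For a $\g$-module $F$, let
$\mathbb{V}(F)$ be the level $k$ $\hat{\g}$-module induced from $F$, with positive modes
acting on $F$ by zero. Then $\VV=\mathbb{V}(\C)$ is a VOA with vacuum $\vac$. It has a
unique maximal proper ideal $\NN$, and we put $\LL=\VV/\NN$ (\cite{FZ}).

A module is \emph{restricted} if each vector is killed by all $x(n)$ with $n$ large.
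Every restricted $\gh$-module $X$ of level $k$ is a weak $\sigma$-twisted $\VV$-module
(\cite{L}). We write $Y_{X}$ for its vertex operators. The fields that annihilate $M$
come from the ideal
\[
\II(M)=\{v\in\VV\mid Y_{M}(v,z)=0\}\subset\NN,
\]
and $M$ is a $\sigma$-twisted $\LL$-module precisely when $\II(M)=\NN$.

We use the Jacobi identity in the following form, with $y$ as the loop variable. Let
$x\in\g_{(j)}$, $g\in y^{j/T}\C((y))$, $n\in\Z$, and
$f=x\otimes g(y)(y-\epsilon)^{n}$. Define $f^{\infty}$ and $f^{0}$ by expanding
$(y-\epsilon)^{n}$ in nonnegative powers of $\epsilon$ and of $y$, respectively. Put
$f^{\epsilon}=x\otimes g(\epsilon+y)y^{n}$, with $g(\epsilon+y)$ expanded in nonnegative
powers of $y$. Then
\begin{equation}\label{jac}
f^{\infty}\,Y_{X}(v,\epsilon)=Y_{X}(v,\epsilon)\,f^{0}+Y_{X}(f^{\epsilon}v,\epsilon),
\qquad v\in\VV.
\end{equation}
For $g=y^{m}$ this is a residue of the twisted Jacobi identity. On a fixed vector, the
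order in $\epsilon$ of the right side tends to infinity with $m$, so the identity
extends to all $g$. It includes the untwisted case $T=1$.

For $v\in\VV$ of conformal weight $p$, let $o(v)$ be the restriction of the mode
$v_{p-1}$ to $F\subset\mathbb{V}(F)$, and extend $o$ linearly. Then (\cite{FZ})
\begin{equation}\label{zhu}
o(\vac)=1,\qquad o(x(0)v)=[x,o(v)],\qquad
o(x(-n)v)=(-1)^{n-1}o(v)x\quad(n\ge1).
\end{equation}
Let $P_{k}$ be the set of dominant integral weights $\mu$ with $o(\NN)W(\mu)=0$.
Equivalently, $\mu\in P_{k}$ if the irreducible quotient of $\mathbb{V}(W(\mu))$ is an
$\LL$-module. The following known results serve only to make our criterion explicit.
Here $h$ is the Coxeter number of $\g$, $r^{\vee}$ its lacing number, and $\theta_{s}$
its highest short root.

\begin{proposition}\label{known}
{\em (i)} {\em (\cite{FZ}, \cite[Proposition 2.7 and Theorem 2.14]{B})} Let $k$ be a
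positive integer. Then $\II(M)=\NN$ if and only if $M$ is standard, and
$P_{k}$ is defined by $\mu(\theta^{\vee})\le k$.

{\em (ii)} {\em (\cite{Ar})} Let $k=-h^{\vee}+p/q$ be admissible, with $p,q$ coprime
positive integers. Then $P_{k}$ is defined by $\mu(\theta^{\vee})\le p-h^{\vee}$ if
$\gcd(q,r^{\vee})=1$, and by $\mu(\theta_{s}^{\vee})\le p-h$ otherwise.

{\em (iii)} {\em (\cite{GK})} If $r^{\vee}(k+h^{\vee})$ is not a nonnegative rational
number, or is the reciprocal of a positive integer, then $\NN=0$.
\end{proposition}

\section{Main results}

We keep the notation of Section 1, and write $H(X)=X/\n_{-}X$ for an $\n_{-}$-module
$X$. Since $M=U(\n_{-})v_{\Lambda}$, we have
\begin{equation}\label{gen}
M\otimes X=U(\n_{-})(v_{\Lambda}\otimes X).
\end{equation}
In particular $H(M\otimes X)$ is a quotient of $v_{\Lambda}\otimes X$. The space
$v_{\Lambda}\otimes E_{\ge l}$ is stable under $\mathfrak{h}\oplus\n_{+}$, so
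\[
S_{l}=U(\n_{-})(v_{\Lambda}\otimes E_{\ge l})
\]
is a nonzero submodule of $M\otimes E$. Its image in $H(M\otimes E)$ is
$H(M\otimes E)_{\ge l}$.

\begin{proposition}\label{tail}
Every nonzero $\gt$-submodule $S$ of $M\otimes E$ contains some $S_{l}$.
\end{proposition}

\begin{proof}
Choose a nonzero homogeneous $\xi\in S$. It lies in $M'\otimes E$ for a
finite-dimensional graded subspace $M'\subset M$. Choose $p$ with $\fa_{p}M'=0$. Then
$\fa_{p}$ acts on $M'\otimes E$ through the second factor. After applying homogeneous
elements of $\fa_{p}^{+}$ we may assume that $\xi\ne0$ and $\fa_{p}^{+}\xi=0$. By Lemma
\ref{loop}(i),
\[
\xi=\sum_{j}m_{j}\otimes w_{0}s^{l_{j}},\qquad l_{j}\in\gamma\Z,
\]
where the $m_{j}\in M'$ are nonzero and homogeneous of distinct degrees.

Define a pairing $M[s^{\pm\gamma}]\times E\to M\otimes E$ by
$(ms^{j})\cdot\eta=m\otimes s^{j}\eta$, and put
\[
K=\{\mathbf{m}\in M[s^{\pm\gamma}]\mid
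\mathbf{m}\cdot E_{\ge l}\subset S\text{ for some }l\}.
\]
By Lemma \ref{loop}(ii), $\sum_{j}m_{j}s^{l_{j}}\in K$. The space $K$ is stable under
$s^{\pm\gamma}$. It is also stable under the action of $\gh$ on $M$, since
\[
(x(n)\mathbf{m})\cdot\eta=x(n)(\mathbf{m}\cdot\eta)-\mathbf{m}\cdot x(n)\eta.
\]
Let $m_{1}$ have the lowest degree among the $m_{j}$. As $M$ is irreducible, there is a
homogeneous $u\in U(\gh)$ with $um_{1}=v_{\Lambda}$. For $j\ne1$ the vector $um_{j}$ has
positive degree and is therefore zero. Hence $v_{\Lambda}s^{l_{1}}\in K$, and so
$v_{\Lambda}\in K$.
\end{proof}

\begin{theorem}\label{coinv}
$M\otimes E$ is irreducible if and only if $H(M\otimes W)=0$. If it is reducible, then
it has no irreducible submodule.
\end{theorem}

\begin{proof}
The space $H(M\otimes\mathcal{L})$ is a graded $\C[s^{\pm1/T}]$-module, hence free. Its
fiber at $s^{1/T}=1$ is $H(M\otimes W)$. By Lemma \ref{loop}(iii), it follows that
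$H(M\otimes W)=0$ if and only if $H(M\otimes E)=0$.

Suppose $H(M\otimes E)\ne0$. Since $s^{\gamma}$ acts invertibly on this space,
$H(M\otimes E)_{\ge l}$ strictly contains $H(M\otimes E)_{\ge l+\gamma}$ for every $l$.
Thus $S_{l}\supsetneq S_{l+\gamma}\ne0$. By Proposition \ref{tail}, no submodule of
$M\otimes E$ is irreducible.

Conversely, let $S$ be a nonzero proper submodule and put $Q=(M\otimes E)/S$. By
Proposition \ref{tail} and \eqref{gen}, $Q$ has a largest degree $j$. Its component
$Q_{j}$ is generated over $\n_{-}^{0}$ by the image of the finite-dimensional space
$v_{\Lambda}\otimes E_{j}$. So $Q_{j}$ has a maximal weight, and
$Q_{j}\ne\n_{-}^{0}Q_{j}=(\n_{-}Q)_{j}$. Hence $H(Q)\ne0$, and therefore
$H(M\otimes E)\ne0$.
\end{proof}

To study $H(M\otimes W)$ we allow poles at the evaluation points. Let $\mathcal{R}$ be a
commutative $\C$-algebra. Let $\beta_{1},\ldots,\beta_{q}\in\mathcal{R}$ be units such
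that the elements $b_{i}=\beta_{i}^{T}$ have invertible pairwise differences. Let
$\n(b_{1},\ldots,b_{q})$ be the $\mathcal{R}$-span of $\n_{-}$ and the functions
\begin{equation}\label{poles}
x\otimes t^{-j/T}(t-b_{i})^{-n},\qquad
x\in\g_{(-j)},\quad 0\le j<T,\quad n\ge1.
\end{equation}
By partial fractions, this is the Lie algebra of twisted $\g$-valued functions that
have poles only at $0,b_{1},\ldots,b_{q}$ and whose value at infinity lies in
$\n_{-}^{0}$.

Each such function has a Laurent expansion at $0$. It also has one at each $b_{i}$,
obtained by putting $t=b_{i}+y$ and $t^{1/T}=\beta_{i}(1+y/b_{i})^{1/T}$. If
$X_{1},\ldots,X_{q}$ are restricted $\hat{\g}$-modules of level $k$, these expansions
define an action of $\n(b_{1},\ldots,b_{q})$ on
$\mathcal{R}\otimes M\otimes X_{1}\otimes\cdots\otimes X_{q}$. Indeed, the central terms
in the bracket of $f$ and $f'$ add up to $k$ times the sum of the finite residues of
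$\langle df,f'\rangle$. This is a rational differential in $t$ with no residue at
infinity, so the sum is zero.

\begin{lemma}\label{ind}
Let $0\le p\le q$, and suppose that $X_{i}=\mathbb{V}(F_{i})$ for $i>p$. Then every
$\n(b_{1},\ldots,b_{p})$-invariant $\mathcal{R}$-linear map from
\[
Z=\mathcal{R}\otimes M\otimes X_{1}\otimes\cdots\otimes X_{p}
\otimes F_{p+1}\otimes\cdots\otimes F_{q}
\]
to an $\mathcal{R}$-module extends uniquely to an $\n(b_{1},\ldots,b_{q})$-invariant
$\mathcal{R}$-linear map on
$\mathcal{R}\otimes M\otimes X_{1}\otimes\cdots\otimes X_{q}$.
\end{lemma}

\begin{proof}
The leading coefficient at $b_{i}$ of the function \eqref{poles} is $\beta_{i}^{-j}x$.
So taking polar parts identifies $\n(b_{1},\ldots,b_{q})/\n(b_{1},\ldots,b_{p})$ with
$\bigoplus_{i>p}\g\otimes y^{-1}\mathcal{R}[y^{-1}]$. Consider the natural map
\[
U(\n(b_{1},\ldots,b_{q}))\otimes_{U(\n(b_{1},\ldots,b_{p}))}Z\longrightarrow
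\mathcal{R}\otimes M\otimes X_{1}\otimes\cdots\otimes X_{q}.
\]
Filter the source by PBW degree, and the target by total PBW degree in the factors with
$i>p$. The associated graded map is an isomorphism, hence so is the map itself. The
lemma follows by Frobenius reciprocity.
\end{proof}

The next result carries the annihilating fields of $M$ from $0$ to the points $a_{i}$.
We write $\n(\mathbf{a})=\n(a_{1},\ldots,a_{r})$, with $\mathcal{R}=\C$ and
$\beta_{i}=\alpha_{i}$.

\begin{proposition}\label{prop}
Let $X_{1},\ldots,X_{r}$ be restricted $\hat{\g}$-modules of level $k$, and let $\phi$
be an $\n(\mathbf{a})$-invariant linear form on
$M\otimes X_{1}\otimes\cdots\otimes X_{r}$. For $v\in\II(M)$ and $1\le i\le r$ we have
\[
\phi(\xi_{0}\otimes\cdots\otimes Y_{X_{i}}(v,\epsilon)\xi_{i}\otimes\cdots
\otimes\xi_{r})=0
\]
for all $\xi_{0}\in M$ and $\xi_{j}\in X_{j}$.
\end{proposition}

\begin{proof}
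Put $X_{0}=M$ and $a_{0}=0$. Let
$\mathcal{R}=\C[\zeta^{\pm1},\prod_{i\ge1}(\zeta^{T}-a_{i})^{-1}]$ and $z=\zeta^{T}$. We
place $\VV$ at the additional point $z$. By Lemma \ref{ind}, there is a unique
$\n(\mathbf{a},z)$-invariant $\mathcal{R}$-linear map
\[
\tilde{\phi}:\mathcal{R}\otimes X_{0}\otimes\cdots\otimes X_{r}\otimes\VV
\longrightarrow\mathcal{R}
\]
with $\tilde{\phi}(\xi\otimes\vac)=\phi(\xi)$.

Fix $0\le i\le r$ and put $\epsilon=z-a_{i}$. Expansion at $\zeta=\alpha_{i}$, or at
$\zeta=0$ if $i=0$, gives an embedding $\iota_{i}:\mathcal{R}\to\C((\epsilon^{1/T}))$.
Define
\[
\phi_{i}(\xi_{0}\otimes\cdots\otimes\xi_{r}\otimes v)=
\phi(\xi_{0}\otimes\cdots\otimes Y_{X_{i}}(v,\epsilon)\xi_{i}\otimes\cdots
\otimes\xi_{r}),\qquad v\in\VV,
\]
and extend it $\mathcal{R}$-linearly through $\iota_{i}$. We claim that $\phi_{i}$ is
$\n(\mathbf{a},z)$-invariant.

It suffices to test $f\in\n(\mathbf{a})$ and the functions
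$f=x\otimes t^{-j/T}(t-z)^{-n}$ of \eqref{poles}. Expand
$f=\sum_{l\ge0}\epsilon^{l}f_{l}$. In the first case $f_{0}=f$ and the other terms
vanish. In the second case
\[
f_{l}=\binom{n+l-1}{l}\,x\otimes t^{-j/T}(t-a_{i})^{-n-l}.
\]
In both cases every $f_{l}$ lies in $\n(\mathbf{a})$. The invariance of $\phi$ gives
\[
\sum_{l\ge0}\epsilon^{l}\,\phi\bigl(f_{l}\,(\xi_{0}\otimes\cdots\otimes
Y_{X_{i}}(v,\epsilon)\xi_{i}\otimes\cdots\otimes\xi_{r})\bigr)=0.
\]
On a factor $X_{i'}$ with $i'\ne i$, the series $\sum_{l}\epsilon^{l}f_{l}$ acts as the
expansion of $f$ at $a_{i'}$, with $\iota_{i}$ applied to its coefficients. On the
factor $X_{i}$ we obtain the left side of \eqref{jac}. The two terms on the right side
of \eqref{jac} are the action of $f$ on $\xi_{i}$ at $a_{i}$ and its action on $v$ at
$z$. This proves the claim.

Since $\phi_{i}(\xi\otimes\vac)=\phi(\xi)$, the uniqueness in Lemma \ref{ind} yields
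$\phi_{i}=\iota_{i}\circ\tilde{\phi}$ for every $i$. If $v\in\II(M)$, then
$\phi_{0}(\xi\otimes v)=0$ for all $\xi$. As $\iota_{0}$ is injective,
$\tilde{\phi}(\xi\otimes v)=0$. Hence $\phi_{i}(\xi\otimes v)=0$ for all $i$.
\end{proof}

\begin{theorem}\label{suff}
If $o(\II(M))W_{i}\ne0$ for some $i$, then $M\otimes E$ is irreducible.
\end{theorem}

\begin{proof}
By \eqref{zhu}, the span $o(\II(M))W_{i}$ is a $\g$-submodule of $W_{i}$, so it equals
$W_{i}$. Let $\phi$ be an $\n_{-}$-invariant linear form on $M\otimes W$. Extend it by
Lemma \ref{ind} to $M\otimes\mathbb{V}(W_{1})\otimes\cdots\otimes\mathbb{V}(W_{r})$. By
Proposition \ref{prop}, it vanishes when the $i$-th argument lies in $o(\II(M))W_{i}$.
Thus $\phi=0$ on $M\otimes W$. Therefore $H(M\otimes W)=0$, and Theorem \ref{coinv}
applies.
\end{proof}

For the converse we create a pair of dual modules from the vacuum. This is the only
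step that uses the simplicity of $\LL$.

\begin{lemma}\label{pair}
Let $\mu\in P_{k}$ and $F=W(\mu)$. There is a linear map
$\Phi:F\otimes F^{*}\to\LL[[y]]$ such that $\Phi(w\otimes w')$ has constant term
$\langle w',w\rangle\vac$ and
\begin{equation}\label{int}
x(n)\Phi(w\otimes w')=\delta_{n,0}\Phi(xw\otimes w')+y^{n}\Phi(w\otimes xw')
\end{equation}
for all $x\in\g$ and $n\ge0$.
\end{lemma}

\begin{proof}
The Chevalley involution of $\g$ preserves $\NN$ and twists $F$ into $F^{*}$. Hence
$o(\NN)F^{*}=0$, and $o(v)\in\operatorname{End}F^{*}$ is defined for $v\in\LL$.

There is a bilinear form on $\VV$ with $(\vac,\vac)=1$ and
$(x(n)v,v')=-(v,x(-n)v')$. Distinct conformal weight spaces are orthogonal, and the
radical is $\NN$. So the form is nondegenerate on each finite-dimensional weight space
$(\LL)_{p}$. Define $\Phi_{p}:F\otimes F^{*}\to(\LL)_{p}$ by
\[
(\Phi_{p}(w\otimes w'),v)=\langle o(v)w',w\rangle,\qquad v\in(\LL)_{p}.
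\]
For $n\ge1$ and $v\in(\LL)_{p-n}$, the last formula in \eqref{zhu} gives
\[
(x(n)\Phi_{p}(w\otimes w'),v)=-\langle o(x(-n)v)w',w\rangle
=(-1)^{n}(\Phi_{p-n}(w\otimes xw'),v).
\]
The middle formula in \eqref{zhu} shows in the same way that $\Phi_{p}$ is
$\g$-equivariant. Thus $\Phi=\sum_{p\ge0}(-y)^{p}\Phi_{p}$ has the required properties.
\end{proof}

\begin{theorem}\label{main}
Suppose that $M$ is a $\sigma$-twisted $\LL$-module. Then $M\otimes E$ is irreducible if
and only if $\mu_{i}\notin P_{k}$ for some $i$.
\end{theorem}

\begin{proof}
Since $\II(M)=\NN$, the condition is sufficient by Theorem \ref{suff}. Now suppose that
all $\mu_{i}$ lie in $P_{k}$. By Theorem \ref{coinv}, we must show that
$H(M\otimes W)\ne0$.

Let $u$ be an indeterminate. Make $W^{*}[u]$ into an $\n_{-}$-module by letting $x(n)$,
$n\le0$, act as $u^{-nT}\sum_{i}\alpha_{i}^{nT}x^{(i)}$, and put
\[
\mathcal{H}=H(M\otimes W\otimes W^{*}[u]).
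\]
By \eqref{gen}, $\mathcal{H}$ is a finitely generated $\C[u]$-module. We first show that
it is not a torsion module.

The coefficient of $v_{\Lambda}$ is an $\n_{-}$-invariant linear form on $M$. By Lemma
\ref{ind} it extends to an $\n(\mathbf{a})$-invariant form $\psi$ on
$M\otimes(\VV)^{\otimes r}$. The constant term of $Y(v,\epsilon)\vac$ is $v$, so
Proposition \ref{prop} shows that $\psi$ vanishes when one of its last $r$ arguments lies
in $\NN$. Thus $\psi$ descends to $M\otimes\LL^{\otimes r}$.

Let $\Phi^{(i)}$ be the map of Lemma \ref{pair} for $W_{i}$, with $y$ replaced by
$a_{i}\tau$, where $\tau$ is a formal variable. For $w=\bigotimes_{i}w_{i}$ and
$w'=\bigotimes_{i}w_{i}'$ put
\[
\Psi(m\otimes w\otimes w')=\psi\bigl(m\otimes\Phi^{(1)}(w_{1}\otimes w_{1}')\otimes
\cdots\otimes\Phi^{(r)}(w_{r}\otimes w_{r}')\bigr)\in\C[[\tau]].
\]
The constant term of $\Psi(v_{\Lambda}\otimes w\otimes w')$ is $\langle w',w\rangle$, so
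$\Psi\ne0$.

An element $x(n)\in\n_{-}$ acts on the $i$-th copy of $\LL$ through its Taylor expansion
at $a_{i}$. By \eqref{int}, it sends $\Phi^{(i)}(w_{i}\otimes w_{i}')$ to
\[
\alpha_{i}^{nT}\,\Phi^{(i)}(xw_{i}\otimes w_{i}')+
\alpha_{i}^{nT}(1+\tau)^{n}\,\Phi^{(i)}(w_{i}\otimes xw_{i}').
\]
Embed $\C[u]$ in $\C[[\tau]]$ by $u\mapsto(1+\tau)^{-1/T}$. The invariance of $\psi$ now
says that the $\C[u]$-linear extension of $\Psi$ factors through $\mathcal{H}$. Since
$\C[[\tau]]$ is torsion-free over $\C[u]$, the module $\mathcal{H}$ has positive rank.
As it is finitely generated, $\mathcal{H}/u\mathcal{H}\ne0$.

Finally, $\mathcal{H}/u\mathcal{H}=H(M\otimes W\otimes W^{*})$, where now $\n_{-}$ acts
on $W^{*}$ through its quotient $\n_{-}^{0}$. This action is nilpotent, so $W^{*}$ has a
finite filtration with trivial one-dimensional quotients. If $H(M\otimes W)$ were zero,
the right exactness of $H$ would give $\mathcal{H}/u\mathcal{H}=0$. Hence
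$H(M\otimes W)\ne0$.
\end{proof}

Combining Theorem \ref{main} with Proposition \ref{known}, we obtain explicit answers.

\begin{corollary}\label{explicit}
{\em (i)} Let $M$ be standard of level $k>0$. Then $M\otimes E$ is irreducible if and
only if $\max_{i}\mu_{i}(\theta^{\vee})>k$.

{\em (ii)} Let $k=-h^{\vee}+p/q$ be admissible, with $p/q$ in lowest terms, and let $M$
be a $\sigma$-twisted $\LL$-module. If $\gcd(q,r^{\vee})=1$, then $M\otimes E$ is
irreducible if and only if $\max_{i}\mu_{i}(\theta^{\vee})>p-h^{\vee}$. Otherwise it is
irreducible if and only if $\max_{i}\mu_{i}(\theta_{s}^{\vee})>p-h$.

{\em (iii)} If $k$ is as in Proposition {\em \ref{known}(iii)}, then $M\otimes E$ is
reducible for all $M$ and $E$. \hfill$\Box$
\end{corollary}

\begin{remark}
The weights $\mu_{i}$ and the root $\theta$ belong to $\g$, also when $\sigma$ is outer.
For example, let $M$ be the basic module for $A_{2}^{(2)}$. Then $M\otimes E$ is
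reducible exactly when each $W_{i}$ is one of the two three-dimensional
$\mathfrak{sl}_{3}$-modules.
\end{remark}

\begin{remark}
We do not know whether the converse of Theorem \ref{suff} holds when $\II(M)\ne\NN$. In
that case the bilinear form on $\VV/\II(M)$ is degenerate, and the proof of Lemma
\ref{pair} does not apply.
\end{remark}

We end with the submodules of $M\otimes E$ for a standard module $M$.

\begin{theorem}\label{lattice}
Let $M=L(\Lambda)$ be standard of level $k>0$, and put
\[
E_{\Lambda}=E\Big/\sum_{j}f_{j}^{\Lambda(h_{j})+1}E.
\]
Then $E_{\Lambda}\ne0$ if and only if $\mu_{i}(\theta^{\vee})\le k$ for all $i$. The
nonzero submodules $S$ of $M\otimes E$ are in inclusion-preserving bijection with the
$\mathfrak{h}$-stable subspaces $\bar{S}\subset E_{\Lambda}$ that contain
$(E_{\Lambda})_{\ge l}$ for some $l$. Under this bijection
\[
(M\otimes E)/S\cong\bigoplus_{\nu\in\mathfrak{h}^{*}}
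L(\nu)\otimes(E_{\Lambda}/\bar{S})_{\nu-\Lambda},
\]
where the second factors are multiplicity spaces, and every $L(\nu)$ that occurs is
standard.
\end{theorem}

\begin{proof}
By \cite[Corollary 10.4]{K}, $M$ is the quotient of $U(\n_{-})$ by the left ideal
generated by the $f_{j}^{\Lambda(h_{j})+1}$. Hence $\eta\mapsto v_{\Lambda}\otimes\eta$
identifies $E_{\Lambda}$ with $H(M\otimes E)$, shifting weights by $\Lambda$. The first
assertion follows from Corollary \ref{explicit}(i) and the proof of Theorem \ref{coinv}.

The module $Q^{l}=(M\otimes E)/S_{l}$ is integrable. It is generated over $\n_{-}$ by
the finite-dimensional spaces $v_{\Lambda}\otimes E_{j}$ with $j<l$. These spaces have
only finitely many weights modulo the imaginary roots, so $Q^{l}$ lies in the category
$\mathcal{O}$. By \cite[Theorem 10.7]{K}, it is a direct sum of standard modules. The
multiplicity spaces in this sum are the weight spaces of
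\[
H(Q^{l})=E_{\Lambda}/(E_{\Lambda})_{\ge l}.
\]
So the submodules of $M\otimes E$ containing $S_{l}$ correspond, by taking images in
$E_{\Lambda}$, to the $\mathfrak{h}$-stable subspaces containing $(E_{\Lambda})_{\ge l}$.
The quotients are as stated. By Proposition \ref{tail}, every nonzero submodule is
obtained in this way for some $l$.
\end{proof}

\begin{thebibliography}{TUY}

\bibitem[A1]{A1} D. Adamovi\'c, \emph{Vertex operator algebras and irreducibility of
certain modules for affine Lie algebras}, Math. Res. Lett. \textbf{4} (1997), 809--821.

\bibitem[A2]{A2} D. Adamovi\'c, \emph{An application of $U(\g)$-bimodules to
representation theory of affine Lie algebras}, Algebr. Represent. Theory \textbf{7}
(2004), 457--469.

\bibitem[Ar]{Ar} T. Arakawa, \emph{Rationality of admissible affine vertex algebras in
the category $\mathcal{O}$}, Duke Math. J. \textbf{165} (2016), 67--93.

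\bibitem[B]{B} J. Borcea, \emph{Annihilating fields of standard modules for affine Lie
algebras}, Math. Z. \textbf{237} (2001), 301--319.

\bibitem[C]{C} V. Chari, \emph{Integrable representations of affine Lie-algebras},
Invent. Math. \textbf{85} (1986), 317--335.

\bibitem[CP1]{CP1} V. Chari and A. Pressley, \emph{New unitary representations of loop
groups}, Math. Ann. \textbf{275} (1986), 87--104.

\bibitem[CP2]{CP2} V. Chari and A. Pressley, \emph{A new family of irreducible,
integrable modules for affine Lie algebras}, Math. Ann. \textbf{277} (1987), 543--562.

\bibitem[CP3]{CP3} V. Chari and A. Pressley, \emph{Integrable representations of twisted
affine Lie algebras}, J. Algebra \textbf{113} (1988), 438--464.

\bibitem[FS]{FS} E. Frenkel and M. Szczesny, \emph{Twisted modules over vertex algebras
on algebraic curves}, Adv. Math. \textbf{187} (2004), 195--227.

\bibitem[FZ]{FZ} I. B. Frenkel and Y. Zhu, \emph{Vertex operator algebras associated to
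representations of affine and Virasoro algebras}, Duke Math. J. \textbf{66} (1992),
123--168.

\bibitem[GK]{GK} M. Gorelik and V. Kac, \emph{On simplicity of vacuum modules}, Adv.
Math. \textbf{211} (2007), 621--677.

\bibitem[GZ]{GZ} X. Guo and K. Zhao, \emph{Irreducible representations of untwisted
affine Kac--Moody algebras}, arXiv:1305.4059.

\bibitem[HK]{HK} J. Hong and S. Kumar, \emph{Conformal blocks for Galois covers of
algebraic curves}, Compos. Math. \textbf{159} (2023), 2191--2259.

\bibitem[K]{K} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition,
Cambridge University Press, 1990.

\bibitem[L]{L} H. Li, \emph{Local systems of twisted vertex operators, vertex operator
superalgebras and twisted modules}, Contemp. Math. \textbf{193} (1996), 203--236.

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, \emph{Conformal field theory on
universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math.
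\textbf{19} (1989), 459--566.

\end{thebibliography}

\end{document}
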